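\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}

\title{Cyclic splittings and the tropical section conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

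\begin{abstract}
We determine all stable graphs for which the tropical section conjecture of Li, Litt, Salter and Srinivasan holds in characteristic zero. The conjecture is false in general, and its truth for a given graph can be read off from the automorphisms of that graph.
\end{abstract}

\section{Introduction}

In 1983 Grothendieck \cite{Gr} predicted that the rational points of a projective hyperbolic curve $C$ over a finitely generated field $K$ of characteristic zero correspond to the conjugacy classes of sections of $\pi_1(C)\to G_K$. Li, Litt, Salter and Srinivasan \cite{LLSS} proposed a counterpart at the boundary of the moduli space of curves. Let $k$ be a field, $\Gamma$ a stable graph of genus $g\geq 3$, and $Z_\Gamma\subset\overline{\M}_{g,k}$ the stratum of curves with dual graph $\Gamma$. Let $K_\Gamma$ be the fraction field of the complete local ring of the moduli space at the generic point of $Z_\Gamma$. The universal curve restricts to a smooth curve $C_\Gamma$ over $K_\Gamma$, the generic curve with reduction type $\Gamma$. Their \emph{tropical section conjecture} \cite[Conjecture 1.2.1]{LLSS} says that $\pi_1(C_\Gamma)\to G_{K_\Gamma}$ never has a section.

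For the graph without edges this was proved by Hain \cite{Ha} when $g\geq5$, under a hypothesis on the cyclotomic character, and in \cite{LLSS} for all $g\geq 3$ in characteristic zero. Using abelian and $2$-nilpotent obstructions, \cite{LLSS} also treats graphs with suitable cyclic symmetry, such as cycles of genus one vertices and trees with an involution reversing an edge.

Our purpose is to decide the conjecture for every graph when $k$ has characteristic zero. We write $g_v$ for the genus of a vertex $v$ and $\Omega_v$ for the set of half-edges at $v$. Automorphisms of $\Gamma$ preserve the genera and act on half-edges; in particular they may reverse loops.

\begin{definition}\label{anchor}
Let a finite group $A$ act on a finite set $\Omega$, and let $h\geq 0$. The triple $(h,A,\Omega)$ is \emph{anchored} if one of the following holds:
\begin{enumerate}
\item[(a)] $A$ fixes a point of $\Omega$;
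\item[(b)] $h=0$ and some orbit has odd length;
\item[(c)] $h=1$ and the lengths of the orbits have greatest common divisor $1$.
\end{enumerate}
An \emph{anchor} of $\Gamma$ is a vertex $v$ fixed by $\Aut(\Gamma)$ such that $(g_v,\Aut(\Gamma),\Omega_v)$ is anchored.
\end{definition}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero and $\Gamma$ a stable graph of genus $g\geq3$. Then $\pi_1(C_\Gamma)\to G_{K_\Gamma}$ has a section if and only if $\Gamma$ has an anchor.
\end{theorem}

The following cases are immediate.

\begin{corollary}
Let $k$ have characteristic zero.
\begin{enumerate}
\item[(i)] The conjecture holds if $\Aut(\Gamma)$ fixes no half-edge and no vertex of genus at most $1$.
\item[(ii)] Among the graphs with one edge, it holds for the loop and for two vertices of equal genus, and it fails for all the others.
\item[(iii)] For a trivalent graph with all $g_v=0$, it holds if and only if $\Aut(\Gamma)$ fixes no vertex.
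\end{enumerate}
\end{corollary}

\begin{remark}\label{triangle}
The conjecture fails over every field. Let $\Gamma$ be the triangle with vertices of genera $1,2,3$. The generic curve of $Z_\Gamma$ has no non-trivial automorphism, and its two nodes $x,y$ on the genus one component are rational. The point of that component linearly equivalent to $2x-y$ is rational and smooth, so by Hensel's lemma $C_\Gamma(K_\Gamma)\neq\emptyset$.

This triangle is a contraction of the hexagon of genus one vertices. Theorem 1.3.1 of \cite{LLSS} is stated for all contractions of the symmetric graphs mentioned above. The example shows that it needs an additional hypothesis, and that Remark 1.2.2 there does too: contraction can destroy the symmetry. For the symmetric graphs themselves and for the graph without edges, Theorem \ref{main} agrees with \cite{LLSS}. We use no result of that paper. In positive characteristic we prove nothing beyond this example.
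\end{remark}

The substance of Theorem \ref{main} is the non-existence of sections, which we prove in two steps. The first is group theory. Let $\sigma$ be a non-empty multicurve with dual graph $\Gamma$ on a closed oriented surface $S$ of genus at least $2$. It splits the profinite completion $\Pi$ of $\pi_1(S)$ over procyclic subgroups; let $T_\sigma$ be the profinite tree of this splitting. Let $M_\sigma\leq\Out(\Pi)$ be the closure of the group of mapping classes preserving $\sigma$, and let $t_\sigma$ be the product of the Dehn twists about the curves of $\sigma$.

\begin{theorem}\label{fixed}
Suppose that $\Aut(\Gamma)$ fixes no half-edge, and that $\Gamma$ does not consist of two genus one vertices joined by a single edge. Let $\rho:G\to M_\sigma$ be an epimorphism of profinite groups that sends some central element of $G$ to $t_\sigma$. If $s:G\to\Aut(\Pi)$ lifts $\rho$, then $s(G)$ fixes a vertex of $T_\sigma$.
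\end{theorem}

Fixed point theorems for sections were obtained by Pop and Stix \cite{PS} over $p$-adic fields, and by Hoshi and Mochizuki \cite{HM4} in the presence of a cyclotomic character with infinite image. When $k=\mathbb C$ there is no such character. We use instead the method by which Berdugo and Zalesskii \cite{BZ} compare two $\Z_p$-splittings of a pro-$p$ group, in their version of the work of Rips and Sela \cite{RS}. A hyperbolic element has no axis, but it has a unique minimal subtree. Its centralizer acts on that subtree, and the kernel of this action can be played off against the edge groups. We apply this to the splitting along $\sigma$ and all its refinements.

The second step deals with the fixed vertex. Suppose $2h-2+|\Omega|>0$. An \emph{$(h,A,\Omega)$-curve} over a field $L$ is an $L$-point of $[\M_{h,\Omega}/A]$. It consists of a smooth projective curve $X$ of genus $h$, an $A$-torsor over $L$, and an embedding in $X$ of the twist $\Sigma$ of $\Omega$ by that torsor.

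\begin{theorem}\label{vertex}
Let $k$ have characteristic zero. The triple $(h,A,\Omega)$ is anchored if and only if $\pi_1(X\setminus\Sigma)\to G_L$ has a section for every $(h,A,\Omega)$-curve over every extension $L$ of $k$.
\end{theorem}

The closest results are due to Luo and Watanabe. In \cite{LW1} they show that there is no section over the whole moduli stack when $h\geq3$ and the marked points are unordered. In \cite{LW2} they prove the section conjecture for the generic curve of genus $h\geq3$ with ordered marked points, over finitely generated constant fields. Theorem \ref{vertex} asks only about existence, but it works over fields and allows any genus, any permutation group and any constant field of characteristic zero.

Section \ref{prelim} collects background. Section \ref{twists} studies lifts of multitwists, and Section \ref{excl} proves Theorem \ref{fixed}. Theorems \ref{vertex} and \ref{main} are proved in Sections \ref{marked} and \ref{final}.

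\bigskip
{\bf Conventions.} From now on fields have characteristic zero. Subgroups of profinite groups are closed, homomorphisms are continuous, and $\langle\ \rangle$ denotes topological generation. We regard $\Z_p$ as a direct factor of $\Zh$, and write $y_p$ for the $p$-part of an element $y$. Geometric fundamental groups are identified with profinite completions of topological ones.

\section{Preliminaries}\label{prelim}

\subsection{Profinite trees}

Our reference is \cite{Rib}. In all our profinite graphs the set of edges is clopen. If such a graph is connected and has more than one vertex, then every vertex is incident with an edge: the incident vertices form a closed set, and any other vertex could be separated from it. An automorphism of a tree is \emph{elliptic} if it fixes a vertex and \emph{hyperbolic} otherwise.

\begin{proposition}[{\cite[Sections 2.4 and 4.1]{Rib}}]\label{trees}
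Let a profinite group $H$ act without inversions on a profinite tree $T$.
\begin{enumerate}
\item[(i)] Connected profinite subgraphs of $T$ are subtrees, and a non-empty intersection of subtrees is a subtree.
\item[(ii)] The fixed set $T^H$ is empty or a subtree.
\item[(iii)] If $T^H=\emptyset$, there is a unique minimal $H$-invariant subtree, and every invariant subtree contains it.
\item[(iv)] If $H$ is pro-$p$ and acts freely, then $H$ is free pro-$p$.
\end{enumerate}
\end{proposition}

The next lemma is the abelian case of the description of normalizers in \cite[Proposition 8.2]{CZ}, on which \cite{BZ} is based.

\begin{lemma}\label{kernel}
Let $H\cong\Z_p\times\Z_p$ act without inversions on a profinite tree. Then $H$ has a non-trivial elliptic element. If $\tau\in H$ is hyperbolic with minimal subtree $D$, then some non-trivial element of $H$ fixes $D$ pointwise.
\end{lemma}

\begin{proof}
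The first claim holds because $H$ is not free pro-$p$. By uniqueness $D$ is $H$-invariant, so some $1\neq f\in H$ fixes a vertex of $D$. Then $D^f$ is a $\tau$-invariant subtree, and so it equals $D$.
\end{proof}

\subsection{Cyclic splittings of a surface group}

Let $S$ be a closed oriented surface of genus at least $2$, and put $\pi=\pi_1(S)$ and $\Pi=\widehat\pi$. The group $\Pi$ is torsion free and has trivial centre \cite{An}; we identify it with its group of inner automorphisms. The closure in $\Pi$ of a finitely generated subgroup of $\pi$ is its profinite completion \cite{Sc}.

A \emph{multicurve} $\sigma$ is a non-empty set of disjoint, pairwise non-isotopic, essential simple closed curves. Its dual graph is $\Gamma$. The tree $T_\sigma$ is the inverse limit of the dual graphs of the preimages of $\sigma$ in the finite regular covers of $S$; it is the standard profinite tree of the splitting of $\Pi$ along $\sigma$ \cite[Chapter 6]{Rib}. The group $\Pi$ acts on it without inversions, with quotient $\Gamma$. Edge stabilizers $\Pi_e$ are isomorphic to $\Zh$, and vertex stabilizers $\Pi_u$ are non-abelian free profinite groups. For $\sigma\subseteq\sigma'$ there is a collapsing map $T_{\sigma'}\to T_\sigma$. It is bijective on the edges over $\sigma$, and the preimage of each vertex is a subtree.

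The following fact is well known.

\begin{lemma}\label{acyl}
If $e\neq e'$ are edges of $T_\sigma$, then $\Pi_e\cap\Pi_{e'}=1$. Hence the fixed set of a non-trivial elliptic element of $\Pi$ is a single vertex, or a single edge with its ends.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $V$ with $Ve\neq Ve'$. The two orbits give disjoint non-isotopic curves $\gamma,\gamma'$ on the corresponding cover $S'$. We may assume that $\gamma$ does not bound a one-holed torus containing $\gamma'$. Then $\gamma$ remains essential after cutting $S'$ along $\gamma'$ and capping off. So there is a homomorphism from $V$ to a profinite surface group that kills $\gamma'$ and is injective on $\langle\gamma\rangle$. If $y\in\Pi_e\cap\Pi_{e'}$, a positive power of $y$ is conjugate in $V$ into both $\langle\gamma\rangle$ and $\langle\gamma'\rangle$. Thus $y=1$.
\end{proof}

In particular, vertices and edges are determined by their stabilizers, and each $\Pi_u$ has trivial centralizer in $\Pi$.

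Let $\widetilde M_\sigma\leq\Aut(\Pi)$ be the preimage of $M_\sigma$. The automorphisms of $\pi$ that lie over the stabilizer of $\sigma$ act on the Bass--Serre tree, so the profinite completion of their group acts on $T_\sigma$. By the previous paragraph this action factors through $\widetilde M_\sigma$. It may invert edges, and it induces an epimorphism $M_\sigma\to\Aut(\Gamma)$.

A \emph{half-edge} of $T_\sigma$ is a pair $\eta=(e,u)$ with $u$ an end of the edge $e$; the other half of $e$ is $\bar\eta$. Let $c_\eta$ be the generator of $\Pi_e$ given by the curve, oriented as a boundary component of the subsurface at $u$. The map $\eta\mapsto c_\eta$ is continuous and $\widetilde M_\sigma$-equivariant, and $c_{\bar\eta}=c_\eta^{-1}$.

Let $t_\gamma$ be the Dehn twist about $\gamma$. For $a\in\Zh^\sigma$ put $t^a=\prod_{\gamma\in\sigma}t_\gamma^{a_\gamma}\in M_\sigma$. Lifts of $t^a$ to $\Aut(\Pi)$ act on $T_\sigma$ without inversions. For every vertex $u$ there is a unique lift $t^a_u$ that centralizes $\Pi_u$. It fixes $u$ and all edges at $u$, and it depends continuously on $u$. If $\eta=(e,u)$ and $\bar\eta=(e,u')$ lie over $\gamma$, then, for the appropriate direction of twisting,
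\begin{equation}\label{jump}
t^a_{u'}=c_\eta^{a_\gamma}\,t^a_u .
\end{equation}
For integral $a$ and vertices of the discrete tree this is the usual formula for a Dehn twist. The general case follows by continuity and conjugation. By \eqref{jump}, the map $a\mapsto t^a$ is injective.

\subsection{Sections}

We say that a geometrically connected variety $U$ over $K$ \emph{has a section} if $\pi_1(U)\to G_K$ splits. This property passes to field extensions and to the target of a morphism. The geometric fundamental group of a hyperbolic curve has trivial centre, so sections of such a curve are the same as lifts of its outer Galois representation.

Let $X$ be a smooth projective curve and $\Sigma$ a reduced divisor on it. If $X(K)\neq\emptyset$, then $X\setminus\Sigma$ has a section. Indeed, it has a point over the field of Puiseux series over $K$, whose absolute Galois group is $G_K$.

\begin{lemma}\label{spec}
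Let $R\supseteq\Q$ be a regular local ring, $X$ a smooth projective curve over $R$, and $\Sigma\subset X$ a divisor \'etale over $R$. If the generic fibre of $X\setminus\Sigma$ has a section, then so does the special fibre.
\end{lemma}

\begin{proof}
Let $L$ be the residue field. Embed $R$ in $L[[x_1,\dots,x_d]]$, and this ring in the field $L'$ of iterated Puiseux series over $L$. Then $G_{L'}=G_L$, and specialization identifies the fundamental groups of the curves over $L'$ and over $L$.
\end{proof}

Let $k$ be algebraically closed. Each of the stacks $\mathcal Y=\M_h$ ($h\geq2$) and $\mathcal Y=N_\Gamma$ (defined below) has the form $[B/\mathrm{GL}_n]$, where $B$ is the smooth irreducible variety of frames of $H^0(\omega^{\otimes3})$. We call $B$ a \emph{chart}. The map $G_{k(B)}\to\pi_1(\mathcal Y)$ is onto, and every field-valued point of $\mathcal Y$ lifts to $B$. So, by Lemma \ref{spec}, if a family of smooth marked curves over $\mathcal Y$ has a section over $k(B)$, then it has one at every field-valued point of $\mathcal Y$.

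\subsection{Degenerating curves}

Let $\Gamma$ have at least one edge. Let $N_\Gamma$ be the stack of pairs $(C_0,\xi)$, where $C_0\in Z_\Gamma$ and $\xi$ assigns to each node a non-zero vector in the tensor product of the two tangent lines. This is the normal bundle of $Z_\Gamma$ with its coordinate hyperplanes removed. Over $\mathbb C$, its orbifold fundamental group is the stabilizer of $\sigma$ in the mapping class group.

Let $R\supseteq\Q$ be a complete regular local ring. Let a finite group $\Delta$ act faithfully on $R$, preserving a coefficient field $\kappa$, and put $K=\Frac(R)^\Delta$. Let $\mathcal C$ be a $\Delta$-equivariant stable curve over $R$ that is smooth outside a normal crossings divisor and whose special fibre has dual graph $\Gamma$. Its generic fibre descends to a smooth curve $C$ over $K$. Also, $\mathcal C_\kappa\otimes_\kappa\Frac(R)$ descends to a stable curve $C_0$ over $K$.

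We use the standard description of the fundamental group of a degeneration; see \cite{AMO}, \cite{St} and \cite[Example 2.5]{Mo}.

\begin{proposition}\label{degen}
The geometric fundamental group of $C$ can be identified with $\Pi$ so that the following hold.
\begin{enumerate}
\item[(i)] The action of $\Pi$ on $T_\sigma$ extends to $\pi_1(C)$, and induces the Galois action on the dual graph of $C_0$. Suppose that $G_K$ fixes a vertex $v$ of $\Gamma$, and let $U_v$ be the corresponding component of the smooth locus of $C_0$. Then the stabilizer in $\pi_1(C)$ of a vertex over $v$ is isomorphic to $\pi_1(U_v)$ as an extension of $G_K$.
\item[(ii)] Suppose that $\Delta=1$ and $R=L[[q]]$, where $L$ contains an algebraically closed field $k$. Suppose that the first order smoothing of the nodes defines a point of $N_\Gamma(L)$. Write $G_K=\Zh\times G_L$, using the roots of $q$. Then a generator of $\Zh$ maps to $t_\sigma\in\Out(\Pi)$, and $G_L$ acts through $G_L\to\pi_1(N_\Gamma)\to M_\sigma$.
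\end{enumerate}
\end{proposition}

Let $k$ be algebraically closed, $B$ a chart of $N_\Gamma$, and $L=k(B)$. As $\overline\M_g$ is smooth, the tautological curve over $L$ has a smoothing over $L[[q]]$ whose first order term is the tautological $\xi$. We call its generic fibre the \emph{test curve} of $\Gamma$. By (ii), its outer Galois representation maps $G_{L((q))}$ onto $M_\sigma$ and sends a central element to $t_\sigma$.

\section{Lifts of multitwists}\label{twists}

Acylindricity forces most vertices fixed by a lift of a multitwist to be leaves of the fixed tree. The next lemma removes these leaves in a continuous way.

\begin{lemma}\label{prune}
Let $f\in\Aut(\Pi)$ be a lift of $t^a$, let $D\subseteq T_\sigma$ be a subtree fixed pointwise by $f$, and let $n\geq2$. Suppose either that $D$ has more than one edge, or that $n=2$ and all $a_\gamma$ are odd. Then there is a subtree $D_n\subseteq D$ such that:
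\begin{enumerate}
\item[(i)] $D_n$ has no edge over a curve $\gamma$ with $a_\gamma\notin n\Zh$;
\item[(ii)] $D_n$ is invariant under each element of $\widetilde M_\sigma$ that commutes with $f$ and preserves $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $D$ has an edge. For a vertex $u$ of $D$ write $f=z_ut_u^a$ with $z_u\in\Pi$. Then $z_u$ fixes every edge of $D$ at $u$. So for each half-edge $\eta=(e,u)$ of $D$ there is a unique $b(\eta)\in\Zh$ with
$$f=c_\eta^{b(\eta)}\,t^a_u .$$
The function $b$ has closed graph, so it is continuous. It is invariant under the elements in (ii). By \eqref{jump},
\begin{equation}\label{sum}
b(\eta)+b(\bar\eta)=a_\gamma\qquad\text{if $\eta$ lies over $\gamma$.}
\end{equation}
If $b(\eta)\neq0$, then $z_u\neq1$, and by Lemma \ref{acyl} $\eta$ is the only half-edge of $D$ at $u$.

Let $\mathcal L$ be the clopen set of half-edges of $D$ with $b(\eta)\notin n\Zh$, and let $\Lambda$ be the set of their vertices. Then $\mathcal L\to\Lambda$ is a homeomorphism. The other vertices of $D$ are exactly the vertices of the half-edges outside $\mathcal L$. Hence $\Lambda$ is clopen.

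The edges with both halves in $\mathcal L$ are pairwise disjoint, and together with their ends they form a clopen subgraph that meets no other edge. If there is such an edge, connectedness therefore forces $D$ to be that single edge. Our hypotheses exclude this, in the second case by \eqref{sum}.

Let $D_n$ be obtained from $D$ by deleting $\Lambda$ and the edges incident with it. Sending each deleted vertex and its edge to the opposite end defines a continuous retraction $D\to D_n$. So $D_n$ is connected, and hence a subtree. It satisfies (ii) by construction and (i) by \eqref{sum}.
\end{proof}

Statements like the next one appear in \cite[Section 1]{HM2}. We give a proof by the present method.

\begin{lemma}\label{cent}
An element $y\in\Pi$ is elliptic on $T_\sigma$ if it commutes with
\begin{enumerate}
\item[(i)] a non-trivial element of $\Pi$ that is elliptic on $T_\sigma$, or
\item[(ii)] a lift of $t_\sigma^m$, where $m$ is a positive integer.
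\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $y$ preserves a vertex or an edge by Lemma \ref{acyl}.

In case (ii) let $f$ be the lift. We may assume $y_p\neq1$ for some prime $p$. Then $\langle y_p,f_p\rangle\cong\Z_p\times\Z_p$, so by Lemma \ref{kernel} this group contains an elliptic element $f'\neq1$. It commutes with $y$. If $f'\in\Pi$, apply (i). Otherwise $f'$ lifts $t_\sigma^a$ for some $0\neq a\in\Z_p$, and $y$ preserves the fixed tree $D$ of $f'$. If $D$ has at most one edge, we are done. If it has more, choose $n$ with $a\notin n\Zh$. Then $D_n$ has no edges, so it is a vertex fixed by $y$.
\end{proof}

\begin{lemma}\label{univ}
If $y\in\Pi$ is elliptic on $T_\sigma$ for every multicurve $\sigma$, then $y=1$.
\end{lemma}

\begin{proof}
Suppose $y\neq1$, and let $\sigma$ be a pants decomposition by non-separating curves. If $y$ fixes an edge, it is conjugate to $c^r$ for a non-separating simple loop $c$ and some $0\neq r\in\Zh$. Let $\delta$ be a curve meeting $c$ once. Intersection with $\delta$ is a homomorphism $\Pi\to\Zh$ that vanishes on the elements elliptic on $T_{\{\delta\}}$ and sends $y$ to $\pm r$. This is impossible, so $y$ fixes no edge of $T_\sigma$.

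Let $u$ be the vertex fixed by $y$. The pair of pants under $u$ is glued along some $\gamma\in\sigma$ to a different pair of pants, giving a four-holed sphere. The image $w$ of $u$ in $T_{\sigma\setminus\{\gamma\}}$ is the only point of that tree fixed by $y$. We may choose a basis $x_1,x_2,x_3$ of $\Pi_w$, consisting of boundary loops, so that $\Pi_u=\langle x_1,x_2\rangle$ and $\gamma$ is represented by $x_1x_2$.

Replace $\gamma$ by the simple curve $x_2x_3$. In the new tree $y$ fixes a vertex, which must lie over $w$. So $y$ is conjugate in $\Pi_w$ into $\langle x_2,x_3\rangle$ or $\langle x_1,x_2x_3\rangle$. Apply the retraction $\Pi_w\to\Pi_u$ given by $x_3\mapsto1$ in the first case and by $x_3\mapsto x_2^{-1}$ in the second. It shows that $y$ is conjugate into $\langle x_2\rangle$ or $\langle x_1\rangle$. So $y$ fixes an edge of $T_\sigma$, a contradiction.
\end{proof}

\section{Excluding hyperbolic lifts}\label{excl}

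In this section $\Gamma$, $G$, $\rho$ and $s$ are as in Theorem \ref{fixed}. Let $\zeta\in G$ be central with $\rho(\zeta)=t_\sigma$, and put $\tau=s(\zeta_2)$. Then $\tau$ centralizes $s(G)$ and lifts $t_\sigma^\epsilon$, where $\epsilon\in\Zh$ is the identity element of the factor $\Z_2$.

\begin{proposition}\label{elliptic}
The element $\tau$ is elliptic on $T_\sigma$.
\end{proposition}

\begin{proof}
Suppose not. Let $D$ be the minimal subtree of $\tau$, and let $\gamma\in\sigma$ be a curve over which $D$ has an edge. For any multicurve $\sigma'\supseteq\sigma$, the element $\tau$ is also hyperbolic on $T_{\sigma'}$; let $D'$ be its minimal subtree there. The image of $D'$ in $T_\sigma$ contains $D$, so $D'$ has an edge over $\gamma$. Both $D$ and $D'$ have more than one edge.

\medskip
\textbf{Step 1:} \emph{All edges of $D'$ lie over $\gamma$.}

Let $\delta\in\sigma'\setminus\{\gamma\}$. Since $\rho$ is onto, there is $\alpha\in G$ with $\rho(\alpha)=t_\delta$. The group $\langle\tau,s(\alpha_2)\rangle$ is isomorphic to $\Z_2\times\Z_2$, maps injectively to $\Out(\Pi)$, and acts on $T_{\sigma'}$ without inversions. By Lemma \ref{kernel} some non-trivial element $f$ of it fixes $D'$ pointwise. Say $f$ lifts $t^a=t_\sigma^it_\delta^j$, where $a\in\Zh^{\sigma'}$ and $(i,j)\neq(0,0)$.

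The subtrees $D'_n$ of Lemma \ref{prune} are $\tau$-invariant, so they all equal $D'$. Hence $a$ vanishes on every curve over which $D'$ has an edge. In particular $i=a_\gamma=0$. Then $a_\delta=j\neq0$, so $D'$ has no edge over $\delta$.

\medskip
Take $\sigma'=\sigma$ in Step 1. Since $s(G)$ preserves $D$, it follows that $\Aut(\Gamma)$ fixes the edge $\gamma$. As no half-edge is fixed, some automorphism reverses $\gamma$.

\medskip
\textbf{Step 2:} \emph{The curve $\gamma$ lies between two different pairs of pants.}

Some vertex $u$ of $D$ carries two half-edges $\eta_1\neq\eta_2$ of $D$. Otherwise $D$ would collapse continuously onto its space of edges, and would be a single edge. For every $\sigma'\supseteq\sigma$, the intersection of $D'$ with the preimage of $u$ is a subtree without edges, by Step 1. Therefore
\begin{equation}\label{same}
\text{$\eta_1$ and $\eta_2$ lie at the same vertex of $T_{\sigma'}$, for every $\sigma'\supseteq\sigma$.}
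\end{equation}

Let $X$ be the subsurface under $u$, and suppose that $\chi(X)\leq-2$. The half-edges $\eta_1,\eta_2$ determine boundary components of $X$. If these are different, some pants decomposition of $X$ puts them in different pairs of pants, contrary to \eqref{same}.

If they are equal, then $\eta_2=z\eta_1$ with $z\in\Pi_u$. Choose an essential four-holed sphere in $X$ containing this boundary component. Its group has a basis $c=c_{\eta_1},x,x'$ of boundary loops, such that each of $\langle c,x\rangle$ and $\langle c,x'\rangle$ is the stabilizer of the vertex of $\eta_1$ in $T_{\sigma'}$ for a suitable $\sigma'$. By \eqref{same},
$$z\in\langle c,x\rangle\cap\langle c,x'\rangle=\langle c\rangle.$$
Thus $\eta_1=\eta_2$, a contradiction.

So $\chi(X)=-1$. Since $\gamma$ can be reversed, the subsurfaces on its two sides have the same type. If $X$ is a one-holed torus, then $\Gamma$ is the graph that we excluded. If $X$ is a pair of pants and $\gamma$ is a loop of $\Gamma$, then the third half-edge of $X$ is fixed by $\Aut(\Gamma)$. This proves Step 2.

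\medskip
\textbf{Step 3:} \emph{The contradiction.}

The two pairs of pants form a four-holed sphere. By Step 1, $D$ collapses to a vertex $w$ of $T_{\sigma\setminus\{\gamma\}}$ lying over it. Let $H$ be the stabilizer of $w$ in $\widetilde M_\sigma$; it contains $s(G)$. Let $\theta:\Pi_w\to\Z/4\Z$ send each of the four oriented boundary loops to $1$. The group $H$ permutes the conjugacy classes of these loops, so it preserves $\theta$. Hence $\Pi_w$ has central image in $H/\ker\theta$.

Let $\eta=(e,u)$ and $\bar\eta=(e,u')$ be the halves of an edge of $D$. Let $f,f'\in H$ be the lifts of $t_\sigma^\epsilon$ that centralize $\Pi_u$ and $\Pi_{u'}$ respectively. Then $\tau\in\Pi_wf$. Choose $\alpha\in G$ that reverses $\gamma$. The group $\Pi_w$ is transitive on the edges that collapse to $w$, so some $\beta\in\Pi_ws(\alpha)$ inverts $e$. As $t_\sigma$ is central in $M_\sigma$, formula \eqref{jump} gives
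$$\beta f\beta^{-1}=f'=c_\eta^\epsilon f.$$
Since $\tau$ commutes with $s(\alpha)$, the elements $f$ and $\beta$ commute modulo $\ker\theta$. So $\theta(c_\eta^\epsilon)=0$. But $c_\eta^{-1}$ is a product of two boundary loops, so $\theta(c_\eta^\epsilon)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Proposition \ref{elliptic} the fixed set $D$ of $\tau$ is a subtree, and $s(G)$ preserves it. Apply Lemma \ref{prune} with $f=\tau$ and $n=2$. The subtree $D_2$ is $s(G)$-invariant and has no edges, so it is a fixed vertex.
\end{proof}

\begin{corollary}\label{banana}
Let $k$ be algebraically closed and $h\geq2$. Some smooth projective curve of genus $h$ over an extension of $k$ has no section.
\end{corollary}

\begin{proof}
Let $\Gamma$ consist of two vertices of genus $0$ joined by $h+1$ edges. Then $\Aut(\Gamma)$ fixes no vertex. By Theorem \ref{fixed} the test curve of $\Gamma$ has no section.
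\end{proof}

\section{Curves with permuted marked points}\label{marked}

We prove Theorem \ref{vertex}. On an $(h,A,\Omega)$-curve each orbit of $A$ defines a divisor whose degree is the length of the orbit. If the triple is anchored, then $X$ has a rational point: this is clear in case (a), and in cases (b) and (c) it follows from Riemann--Roch, since $X$ has a divisor of degree $1$. So $X\setminus\Sigma$ has a section.

Now suppose that the triple is not anchored. We must construct a curve without a section, and we may assume that $k$ is algebraically closed. Fix a faithful representation $V$ of $A$ over $k$. We treat $h=0$, $h=1$ and $h\geq2$ separately.

For $h\geq1$ we use the following fact. Let $Y$ be a smooth geometrically irreducible variety over a field $L_0\supseteq k$.

\begin{enumerate}
\item[$(*)$] The kernel of $G_{\bar L_0(Y)}\to\pi_1(Y_{\bar L_0})$ is generated by the inertia groups of prime divisors. Each of these is centralized by a subgroup of $G_{L_0(Y)}$ that has open image in $G_{L_0}$.
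\end{enumerate}
The first assertion is purity of the branch locus. For the second, take the decomposition group over a finite extension of $L_0$ over which the divisor is defined. It centralizes inertia because $k$ contains all roots of unity.

\subsection{$h=0$}

Here all orbits have even length. The next lemma is an instance of the criterion of Harari and Szamuely \cite{HS}.

\begin{lemma}\label{conic}
Let $X$ be a conic over $L$ and $\Sigma$ a reduced divisor of degree $n>0$. If $X\setminus\Sigma$ has a section, then $X(L)\neq\emptyset$.
\end{lemma}

\begin{proof}
Line bundles of degree $1$ on $X$ with a trivialization along $\Sigma$ are parametrized by a torsor $P$ under the torus $J=(R_{\Sigma/L}\mathbb G_m)/\mathbb G_m$. The curve $X\setminus\Sigma$ maps to $P$, so $P$ has a section. The image of this section and $n\pi_1(P_{\bar L})$ generate an open subgroup of $\pi_1(P)$. The corresponding cover $Q\to P$ is a twisted form of multiplication by $n$, so $Q$ is a $J$-torsor with $n[Q]=[P]$.

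By Hilbert's Theorem 90, $H^1(L,J)$ embeds in the kernel of $\Br L\to\Br\Sigma$, which is killed by $n$. So $P(L)\neq\emptyset$. The objects parametrized by $P$ have no non-trivial automorphisms, and therefore $X$ carries a line bundle of degree $1$.
\end{proof}

The group $\mathrm{PGL}_2\times A$ acts generically freely on $Y=(\PP^1)^\Omega\times V$. Let $L$ be the field of invariant rational functions. The line $\PP^1$, marked by the coordinates, descends to a $(0,A,\Omega)$-curve $X$ over $L$.

A point of $X(L)$ is a rational map $F:Y\dashrightarrow\PP^1$ that is $\mathrm{PGL}_2$-equivariant and $A$-invariant. Write $F=(F_0:F_1)$ with coprime polynomials, homogeneous of degree $d_\omega$ in the coordinate $\omega\in\Omega$. The degrees $d_\omega$ are constant on orbits, so their sum is even. On the other hand $\mathrm{SL}_2$ has no non-trivial characters, so the pair $(F_0,F_1)$ is $\mathrm{SL}_2$-equivariant. Applying $-1\in\mathrm{SL}_2$ shows that $\sum d_\omega$ is odd. Thus $X(L)=\emptyset$, and by Lemma \ref{conic} $X\setminus\Sigma$ has no section.

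\subsection{$h=1$}

Here some prime $p$ divides the length of every orbit. Let $E$ be an elliptic curve with invariant $j$ over $L_0=k(j)$, and let $W$ be its $p$-adic Tate module. The image of $G_{L_0}$ is open in $\mathrm{SL}(W)$, so no non-zero vector of $W$ has open stabilizer.

Let $E$ act diagonally on $E^\Omega$. Put $Y=(E^\Omega/E)\times V$ and $L=L_0(Y)^A$. Let $X$ be the generic fibre of $(E^\Omega\times V)/A\to Y/A$, a curve of genus $1$ over $L$. Each fibre of $E^\Omega\to E^\Omega/E$ has a unique point whose coordinate $\omega$ is zero, and these points make $X$ a $(1,A,\Omega)$-curve.

A section of $X$ gives a homomorphism
$$\psi:G_L\longrightarrow W^\Omega\rtimes(A\times G_{L_0})$$
that lifts the natural epimorphism onto $(W^\Omega/W)\rtimes(A\times G_{L_0})$. Each inertia group in $(*)$ is mapped by $\psi$ into the diagonal $W$. Its image is fixed by an open subgroup of $G_{L_0}$, so it is zero. Hence the restriction of $\psi$ to $G_{\bar L_0(Y)}$ factors through $W^\Omega/W$, and gives an $A$-equivariant splitting of $W^\Omega\to W^\Omega/W$.

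Equivalently, there is an $A$-invariant retraction $r:W^\Omega\to W$ onto the diagonal. Its components $r_\omega:W\to W$ are constant on orbits and sum to the identity. So the identity of $W$ is divisible by $p$, which is absurd. Thus $X$ has no section, and neither has $X\setminus\Sigma$.

\subsection{$h\geq2$}

Here $A$ has no fixed point in $\Omega$. Let $B$ be a chart of $\M_h$, let $L_0=k(B)$, and let $X$ be the tautological curve over $L_0$. Its geometric fundamental group is $\Pi$, with $S$ of genus $h$. The image of $G_{L_0}$ in $\Out(\Pi)$ is the closure of the mapping class group.

Put $Y=X^\Omega\times V$ and $L=L_0(Y)^A$. The coordinates make $X_L$ an $(h,A,\Omega)$-curve. Suppose that $X_L$ has a section, given by a lift $s:G_L\to\Aut(\Pi)$. Let $N$ be the kernel of $G_L\to G_{L_0}$, and let $N'=G_{\bar L_0(Y)}$, which has finite index in $N$. Then $s(N)\leq\Pi$. We claim that $s(N)=1$.

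Let $y$ lie in the image under $s$ of one of the inertia groups in $(*)$. For every multicurve $\sigma$, it commutes with a lift of a positive power of $t_\sigma$. By Lemmas \ref{cent} and \ref{univ}, $y=1$. So $s|_{N'}$ factors through a homomorphism
$$\varphi:\pi_1(Y_{\bar L_0})=\Pi^\Omega\longrightarrow\Pi,$$
which is equivariant for conjugation by $G_L$. Let $\varphi_\omega:\Pi\to\Pi$ be its components. Their images commute with one another.

The projection to the coordinate $\omega$ induces an epimorphism $G_{L_0(Y)}\to\pi_1(X)$. So for every orientation-preserving automorphism $\alpha$ of $\pi$ there is $\alpha'\in\Aut(\Pi)$, in the same outer class, with
\begin{equation}\label{equi}
\varphi_\omega\circ\alpha=\alpha'\circ\varphi_\omega .
\end{equation}

Suppose that $\varphi_\omega\neq1$. Since $A$ moves $\omega$, we also have $\varphi_{\omega'}\neq1$ for some $\omega'\neq\omega$. The elements of $\pi$ freely homotopic to non-separating simple curves generate $\pi$, and they form a single orbit under the automorphisms $\alpha$. By \eqref{equi}, $\varphi_\omega$ is non-trivial on all of them.

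Let $\sigma$ be any multicurve. Some non-separating curve is disjoint from $\sigma$, because every pants decomposition contains one. An element $c\in\pi$ representing it is fixed by a lift of $t_\sigma$. By \eqref{equi}, $\varphi_\omega(c)$ is also fixed by a lift of $t_\sigma$, so it is elliptic on $T_\sigma$ by Lemma \ref{cent}(ii). By Lemma \ref{cent}(i), every element of the image of $\varphi_{\omega'}$ is then elliptic on $T_\sigma$. As $\sigma$ is arbitrary, Lemma \ref{univ} gives $\varphi_{\omega'}=1$, a contradiction.

Thus $s(N')=1$. Since $\Pi$ is torsion free, $s(N)=1$, as claimed. So $s$ factors through $G_{L_0}$, and $X$ has a section over $L_0$. By Lemma \ref{spec}, every curve of genus $h$ over every extension of $k$ then has a section, contrary to Corollary \ref{banana}. Hence $X_L$ has no section, and neither has $X_L\setminus\Sigma$. Theorem \ref{vertex} is proved.\qed

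\section{The generic curve with a given reduction type}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A=\Aut(\Gamma)$. The completion of $\overline\M_g$ at the generic point of $Z_\Gamma$ has the form $[\Spec R/\Delta]$, with $R$ a complete regular local $k$-algebra and $\Delta$ finite. Since $g\geq3$, the action is faithful and $K_\Gamma=\Frac(R)^\Delta$.

There is a $\Delta$-stable coefficient field $\kappa\supseteq k$. To obtain one, lift to $R^\Delta$ a transcendence basis of its residue field over $k$, and take the unique coefficient field of $R$ that contains $k$ and these lifts. Then $R=\kappa[[q_\gamma]]$, with one smoothing parameter for each edge $\gamma$.

Suppose first that $v$ is an anchor. Then $\Gamma$ has an edge. In the notation of Proposition \ref{degen}(i), $U_v=X\setminus\Sigma$ for a $(g_v,A,\Omega_v)$-curve over $K_\Gamma$. It has a section by Theorem \ref{vertex}. Since $\pi_1(U_v)$ embeds in $\pi_1(C_\Gamma)$ over $G_{K_\Gamma}$, the curve $C_\Gamma$ has a section.

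Conversely, suppose that $C_\Gamma$ has a section and that $\Gamma$ has no anchor. Sections survive field extensions, so we may assume that $k$ is algebraically closed. If $\Gamma$ has no edges, then $C_\Gamma$ is the generic curve of genus $g$, and Lemma \ref{spec} contradicts Corollary \ref{banana}. So $\Gamma$ has an edge.

Let $B$ be a chart of $N_\Gamma$ and $L=k(B)$. After a finite extension $L'$ of $L$, the smoothing that defines the test curve is classified by a local homomorphism $R\to L'[[q]]$ with
$$q_\gamma\longmapsto\xi_\gamma q+O(q^2).$$
Since $B$ dominates $N_\Gamma$, the $\xi_\gamma$ are algebraically independent over $\kappa$. So this homomorphism is injective on associated graded rings, and hence injective. Therefore the test curve is a base change of $C_\Gamma$, and it has a section.

As $\Gamma$ has no anchor, $A$ fixes no half-edge. Since $g\geq3$, Theorem \ref{fixed} applies, and the section fixes a vertex of $T_\sigma$. The image $v$ of this vertex in $\Gamma$ is fixed by $A$. By Proposition \ref{degen}(i) and Lemma \ref{spec}, the component $U_v$ of the tautological curve has a section over $L$. By Lemma \ref{spec} again,
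\begin{equation}\label{all}
\text{$U_v$ has a section at every field-valued point of $N_\Gamma$.}
\end{equation}

Now let $(X,\Sigma)$ be any $(g_v,A,\Omega_v)$-curve over a field $F\supseteq k$. We complete it to a point of $N_\Gamma$. Twist the sets of vertices and half-edges of $\Gamma$ by the given $A$-torsor, obtaining finite \'etale $F$-schemes. Let $u\neq v$ be a closed point of the scheme of vertices, with residue field $F_u$. Embed the scheme of half-edges at $u$ in $\PP^1_{F_u}$, and glue $g_u$ pairs of further rational points. This gives a stable marked curve of genus $g_u$. Deform it over $F_u[[x]]$ to one with smooth generic fibre.

Gluing these generic fibres and $X_{F((x))}$ along the half-edges gives an $F((x))$-point of $Z_\Gamma$. It lifts to $N_\Gamma$, because a line bundle on a finite scheme over a field is trivial. By \eqref{all}, $X\setminus\Sigma$ has a section over $F((x))$, and by Lemma \ref{spec} it has one over $F$.

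By Theorem \ref{vertex}, the triple $(g_v,A,\Omega_v)$ is anchored. So $v$ is an anchor, a contradiction.
\end{proof}

\end{document}
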